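# Remainder estimates for the principal eigenvalue of the Stokes operator in a random domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the principal eigenvalue (PE) of the Stokes operator in a cube of side $t$ that contains randomly placed, possibly overlapping, solid grains. Its leading term, of order $(\ln t)^{-2/d}$, was known in the sense of convergence in probability for isolated grains. We prove almost sure two-sided bounds whose remainder is smaller by a power of $\ln t$, in every dimension. In the plane the PE equals $\pi j_{1,1}^2\nu/(2\ln t)+O((\ln t)^{-3/2})$, where $\nu$ is the intensity of the grains, and the order of the remainder is best possible on either side. For the Laplacian the same argument gives the remainder $O((\ln t)^{-3/d})$ in all dimensions $d\ge2$.

## 1. Introduction

Let $d\ge2$, and let a random closed set $S\subset\mathbb R^d$ represent the solid part of a porous medium. The fluid occupies $F_t=(-t/2,t/2)^d\setminus S$, and the PE of the Stokes operator in this domain is
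$$\mathfrak S_t=\inf\{\|\phi\|_2^{-2}\|\nabla\phi\|_2^2:\ \phi\in\mathbf H_0^1(F_t),\ \operatorname{div}\phi=0\}.$$
Its size for large $t$ is governed by the Faber–Krahn type constant
$$\mathcal S=\inf\{\|\phi\|_2^{-2}\|\nabla\phi\|_2^2:\ \phi\in\mathbf H^1(\mathbb R^d),\ \operatorname{div}\phi=0,\ |\{\phi\ne0\}|=1\}>0.\tag{1.1}$$

The corresponding problem for the Laplacian was treated by Sznitman. For Poissonian obstacles he obtained almost sure bounds with a remainder of order $(\ln t)^{-3/d}$ from above, and $(\ln t)^{-(2+\chi)/d}$ for some $\chi\in(0,1)$ from below ([10], Chapter 4.4). For the Stokes operator, Yurinsky [11, 12] proved that $(\ln t)^{2/d}\mathfrak S_t$ converges in probability when the grains are isolated. In [13] he derived the lower bound by the method of Merkl and Wüthrich [7]. These results for the Stokes operator give neither a rate of convergence nor the value of $\mathcal S$.

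Problem (1.1) has been studied since. It has a minimizer, and for $d=3$ the optimal set is not a ball [6]. Minimizers are Lipschitz [2]. For simply connected planar domains the Stokes PE is the buckling load of a clamped plate. The Pólya–Szegő conjecture that the disk minimizes this load was recently proved by Dai, Sun and Zhang [1], using a calibration that they attribute to an announced planar proof by Tang and Zhang.

*Two-sided bounds on Stokes PE*

Let $\varepsilon_z\in\{0,1\}$, $z\in\mathbb Z^d$, be independent, with $\mathbf P\{\varepsilon_z=0\}=e^{-\nu}\in(0,1)$. A site $z$ is *occupied* if $\varepsilon_z=1$, and *vacant* otherwise. For $Q=(-\frac12,\frac12]^d$ and constants $a>0$, $\rho\ge1$, consider the conditions
$$|S\cap(z+\rho Q)|\ge a\quad\text{for every occupied }z,\tag{L}$$
$$S\subset\bigcup_{z\text{ occupied}}(z+\rho Q).\tag{U}$$
Both hold if $S$ is the union of translates of a compact set of positive volume, placed either at the occupied sites or at the points of a Poisson process of intensity $\nu$. Put
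$$\sigma_t=\mathcal S\Big(\frac{\nu}{d\ln t}\Big)^{2/d}.$$

**Theorem 1.1.** *There are $\gamma=\gamma(d)\in(0,1]$, with $\gamma(2)=1$, and $C=C(d,\nu,a,\rho)$ such that the following holds.*

(a) *Under* (L)*, almost surely $\mathfrak S_t\ge\sigma_t-C(\ln t)^{-(2+\gamma)/d}$ for all large $t$.*

(b) *Under* (U)*, almost surely $\mathfrak S_t\le\sigma_t+C(\ln t)^{-(2+\gamma)/d}$ for all large $t$.*

(c) *If $d=2$, then $\mathcal S=\pi j_{1,1}^2$. Thus under* (L) *and* (U)
$$\mathfrak S_t=\frac{\pi j_{1,1}^2\,\nu}{2\ln t}+O\big((\ln t)^{-3/2}\big)\quad\text{almost surely}.$$
*Among planar models satisfying* (L) *and* (U)*, some have $\limsup(\ln t)^{3/2}(\mathfrak S_t-\sigma_t)<0$ almost surely, and others have $\liminf(\ln t)^{3/2}(\mathfrak S_t-\sigma_t)>0$ almost surely.*

Here $j_{n,1}$ is the first positive zero of the Bessel function $J_n$.

The main theorem of [13] assumes that $|S\cap(z+Q)|\ge\xi_z$ for independent, identically distributed $\xi_z\ge0$ with $\mathbf P\{\xi_z=0\}\le e^{-\nu}$. It concludes that $\mathfrak S_t\ge(1-o(1))\sigma_t$ in probability. Applying (a) to $\varepsilon_z=1\{\xi_z\ge a\}$ and letting $a\to0$ gives this conclusion almost surely. (If all sites are occupied, the PE is bounded away from zero by the Poincaré inequality.)

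*Tail bounds and stability of the constant $\mathcal S$*

Theorem 1.1 is deduced from estimates for the distribution of the PE.

**Theorem 1.2.** *For all large $V$,*
$$\mathbf P\{\mathfrak S_t\le\mathcal SV^{-2/d}\}\le t^d\exp\{-\nu V+CV^{1-\gamma/d}\}\qquad\text{under (L), for }t\ge1,\tag{1.2}$$
$$\mathbf P\{\mathfrak S_t>\mathcal SV^{-2/d}\}\le\exp\big(-t^d\exp\{-\nu V-CV^{1-\gamma/d}\}\big)\qquad\text{under (U), for }t\ge10V.\tag{1.3}$$

The exponent $\gamma$ comes from the following deterministic result. We write $[v]_h$ for the closed $h$-neighborhood of the support of $v$.

**Theorem 1.3.** (a) *Let $w\in\mathbf H^1(\mathbb R^d)$ satisfy $\|w\|_2=1$ and $|\{w\ne0\}|\le1$. Let $u\in L^2$ be solenoidal and vanish outside a cube of side $L\ge2$, and let $E$ be a set with $|E|\le8$. Then*
$$\|\nabla w\|_2^2\ge\mathcal S-C_d\,\delta^\gamma,\qquad\delta=\|u-w\|_2+(\ln L)^{1/2}\|u-w\|_{L^2(E^c)}.$$
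*For $d\ge3$ one can take $\delta=\|u-w\|_2$, with no condition on the support of $u$.*

(b) *For small $h>0$ there is a compactly supported solenoidal $v\in\mathbf H^1(\mathbb R^d)$ with $\|v\|_2=1$, $|[v]_h|\le1$ and $\|\nabla v\|_2^2\le\mathcal S+C_dh^\gamma$.*

Part (b) shows that fields with bounded support suffice in (1.1), which was left open for $d\ge3$ in [13]. The planar case of (a) rests on a lemma quoted from the preprint [1]. What is added here is its application to fields that are only close to solenoidal ones, and to supports with holes. For $d\ge3$ the proof uses random rounding of the fluxes between lattice cells.

The probabilistic argument also sharpens Sznitman's lower bound for hard obstacles of positive volume. A related estimate of surface order, up to logarithms, was obtained in [3] for the range of a random walk.

**Corollary 1.4.** *For the Dirichlet Laplacian in $F_t$, with $\mathcal S$ replaced by the PE of a ball of unit volume, Theorems* 1.1(a), (b) *and* 1.2 *hold with $\gamma=1$ in every dimension $d\ge2$.*

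For the Stokes operator with $d\ge3$ our exponent is small, and we do not prove that $\gamma=1$ is admissible. Theorem 1.3(a) with $\gamma=1$, applied to truncations of a minimizer of (1.1), would imply that the optimal set has finite perimeter. Even boundedness of this set is listed as unknown in [2].

Section 2 derives Theorem 1.2 from Theorem 1.3. Section 3 proves Theorem 1.3 and then Theorem 1.1. Two auxiliary lemmas are proved in the appendices.

*Notation*

We write $Q_z=z+Q$ for a *cell* and $Q_z^*=z+9Q$. Distances, diameters and neighborhoods refer to the norm $|x|_*=\max|x_i|$. Sites at distance one are *adjacent*, and this defines connectedness in $\mathbb Z^d$. A *dyadic block* of side $2^k$ is a set $2^kx+\{0,\dots,2^k-1\}^d$ with $x\in\mathbb Z^d$, $k\ge0$.

Constants $C,c$ may depend on $d,\nu,a,\rho$. Constants $C_d,c_d,c_0,c_1$, and all constants in Sections 3.1, 3.2 and the appendices, depend on $d$ alone.

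On a cube $B$ we use the Bogovskii operator $\mathcal B$ ([5], Chapter III.3). It maps functions $g\in L^2(B)$ of mean zero linearly into $\mathbf H_0^1(B)$, and
$$\operatorname{div}\mathcal Bg=g,\qquad\|\nabla\mathcal Bg\|_2\le C_d\|g\|_2,\qquad|\mathcal Bg(x)|\le C_d\int_B\frac{|g(y)|}{|x-y|^{d-1}}\,dy.\tag{1.4}$$

## 2. Tail bounds on PE

### 2.1. Local size of a test function

Fix an even $\vartheta\in C_0^\infty((-\frac12,\frac12)^d)$ with $\vartheta\ge0$ and $\int\vartheta=1$. For $f\in\mathbf H^1(\mathbb R^d)$, let $a_z$ be the orthogonal projection of $f$ onto the affine maps in $L^2(Q_z^*)$. With $\hat f$ the unitary Fourier transform, put
$$\bar f=\vartheta*f,\quad m_z=\|f\|_{L^2(Q_z^*)},\quad\beta_z=\|f-a_z\|_{L^2(Q_z^*)},\quad\mathcal D(f)=\int\min\{1,|\xi|^4\}|\hat f|^2\,d\xi.$$
Such deviations from affine maps are familiar from Dorronsoro's work [4]. The next lemma is proved in Appendix A.

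**Lemma 2.1.** *For $f\in\mathbf H^1(\mathbb R^d)$ and $\tau>0$,*
$$\sum_z\beta_z^2+\|f-\bar f\|_2^2\le C_d\mathcal D(f),\qquad\mathcal D(f)\le C_d\big(\|\nabla f\|_2^2-\|\nabla\bar f\|_2^2\big),\tag{2.1}$$
$$|\bar f|+|\nabla\bar f|\le C_d\|f\|_{L^1(Q_z^*)}\le c_0m_z\quad\text{on }z+8Q,\tag{2.2}$$
$$|Q_z^*\cap\{|f|\le\tau\}|\le C_d\big(\tau/m_z+\beta_z^2/\tau^2\big)\quad\text{if }m_z>0.\tag{2.3}$$
*Further, let $M>0$, $K\ge1$ and $A\subset\{z:m_z>M\}$. Let $D$ be a nonempty set of sites $y$ with $m_y\le M+K\beta_y$, and put $n_z=\max\{1,\operatorname{Dist}(z,D)\}$. Then*
$$\sum_{z\in A}n_z^{-\alpha}\le C_d\sum_{z\in A}(M/m_z)^s+C_dK^2M^{-2}\mathcal D(f)\tag{2.4}$$
*for $(\alpha,s)=(d,\frac87)$ and for $(\alpha,s)=(1,\frac1{d+1})$.*

### 2.2. Reduction to boxes of polynomial size

Assume (L). Take an odd integer $r\ge\rho$, contract space by the factor $r$, and call a new site $z$ occupied if some old site in $rz+rQ$ is occupied. This replaces $\nu,V,a,t$ by $r^d\nu,\ r^{-d}V,\ r^{-d}a,\ t/r$, and leaves $\nu V$ unchanged. In proving (1.2) we may therefore assume that
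$$\nu\ge\nu_0(d),\qquad|S\cap Q_z^*|\ge a\ \text{ for occupied }z,$$
where $\nu_0(d)\ge1$ is chosen in Section 2.4.

Put $R=V^{1/d}$ and $L=R^4$. The letter $\Lambda$ stands for quantities of the form $C(\ln R)^C$.

**Lemma 2.2.** *If $\mathfrak S_t\le\mathcal SR^{-2}$, there is $U\in\mathbf H^1(\mathbb R^d)$ that vanishes a.e. on $S$, is supported in a ball of radius $L$ meeting $tQ$, and satisfies*
$$\|U\|_2^2=R^2V,\qquad\|\nabla U\|_2^2\le\mathcal SV(1+C/R).\tag{2.5}$$
*There is also a solenoidal $u$, vanishing outside a cube of side $2L$, such that*
$$\|u-U\|_2\le\Lambda\big(\|U\|_{L^2(E^c)}+R^{-3/2}\|U\|_2\big)\quad\text{whenever }|E|\le4V.\tag{2.6}$$

**Proof.** Take a solenoidal $\phi\in\mathbf H_0^1(F_t)$ with Rayleigh quotient at most $\mathcal SR^{-2}(1+1/R)$. Let $\zeta(x)=\exp\{-1/(1-|x|^2)\}$ for $|x|<1$ and $\zeta=0$ elsewhere, and put $\zeta_y(x)=\zeta((x-y)/L)$. Then
$$\int\|\nabla(\zeta_y\phi)\|_2^2\,dy=L^d\big(\|\zeta\|_2^2\|\nabla\phi\|_2^2+L^{-2}\|\nabla\zeta\|_2^2\|\phi\|_2^2\big).$$
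Comparing integrals over $y$, we find $y$ for which $U=\zeta_y\phi$ satisfies
$$\|\nabla U\|_2^2+R^{-3}\int_{|x-y|<L}|\phi|^2<\mathcal SR^{-2}(1+C/R)\|U\|_2^2.$$
After normalization this gives (2.5). It also bounds the $L^2$ norm of $\phi$ on the ball by $CR^{1/2}\|U\|_2$.

Put $u=U-\mathcal B(\phi\cdot\nabla\zeta_y)$, using the circumscribed cube. Since $|\nabla\zeta|\le2\zeta\ln^2\zeta\le\Lambda(\zeta+R^{-2})$, on the ball
$$|\phi\cdot\nabla\zeta_y|\le\Lambda L^{-1}\big(|U|1_{E^c}+|U|1_E+R^{-2}|\phi|\big).$$
By Schur's test, the integral operator in (1.4) has $L^2$ norm at most $CL$. On functions supported in $E$ its norm is at most $C(LR)^{1/2}=CLR^{-3/2}$. This proves (2.6). $\square$

The center of the ball lies in one of at most $(t+3L)^d$ cells $Q_x$. Fix such a cell and put $B=x+3LQ$. This cube contains the supports of $U$ and $\bar U$, and all sites where $m_z>0$ for $f=U$.

Divide $\mathbb Z^d$ into cubes of side $\ell=\lceil\ln R\rceil$. Let $E_0$ be the union of the cells of those cubes that meet $B$ and are entirely vacant. With $n=\lceil2V/\ell^d\rceil$ and $R$ large,
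$$\mathbf P\{|E_0|>2V\}\le(CL^d)^ne^{-\nu n\ell^d}\le e^{-\nu V},\tag{2.7}$$
because $\ell^d\ge\ln^2R$. Any other cube meeting $B$, enlarged threefold, contains a part of $S$ of measure $a$. The Poincaré inequality on these enlarged cubes gives
$$\|f\|_{L^2(E_0^c)}^2\le\Lambda\big(\|\nabla f\|_2^2+\|f\|_{L^2(S)}^2\big)\quad\text{for }f\in\mathbf H^1\text{ supported in }B.\tag{2.8}$$
In Sections 2.3 and 2.4 we assume that $U$ exists for the fixed cell and that $|E_0|\le2V$.

### 2.3. Volume of the sets where the test function is large

From now on $m_z$ and $\beta_z$ refer to $f=U$. Let $M\ge1$ and $M_j=2^jM$. Denote by $A_j$ the union of those components of $\{z:m_z>M_j\}$ whose diameter is at least $\ln R$, and put $N_j=\#A_j$. Note that $A_{j+1}\subset A_j$.

**Lemma 2.3.** *For large $R$ and all $j\ge0$,*
$$N_j\ge V+c_d\mathcal D(U)-CM_j^\gamma R^{d-\gamma}.\tag{2.9}$$

**Proof.** Since $\mathcal D(U)\le\|\nabla U\|_2^2\le2\mathcal SV$, we can take $c_d$ so small that $c_d\mathcal D(U)\le V$. Then (2.9) is trivial if $N_j>2V$. With $C$ large, it is also trivial if $M_j/R$ exceeds a fixed small constant. We exclude both cases.

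Put $w'=(1-c_0M_j/|\bar U|)_+\bar U$. By (2.2), $w'$ vanishes near every cell with $m_z\le M_j$. It therefore splits into $\mathbf H^1$ pieces with disjoint supports, one for each component of $\{m_z>M_j\}$. Let $w$ be the sum of the pieces that belong to $A_j$. Then $|\{w\ne0\}|\le N_j$.

The derivative of the truncation map is symmetric, with eigenvalues in $[0,1]$. Hence
$$\Gamma:=\|\nabla U\|_2^2-\|\nabla w\|_2^2\ge\big(\|\nabla U\|_2^2-\|\nabla\bar U\|_2^2\big)+\|\nabla(\bar U-w')\|_2^2+\|\nabla(w'-w)\|_2^2.$$
Thus $\Gamma$ controls each of the three modifications of $U$:

- By (2.1), $\mathcal D(U)+\|U-\bar U\|_2^2\le C_d\Gamma$.
- We have $|\bar U-w'|\le\min\{c_0M_j,|\bar U|\}$, and $|\bar U|=|\bar U-U|$ on $S$. By (2.8), the squared $L^2$ norm of $\bar U-w'$ is at most $\Lambda\Gamma$ on $E_0^c$. On $E_0$ it is at most $CM_j^2V$.
- The discarded pieces have diameter at most $1+\ln R$, so $\|w'-w\|_2^2\le\Lambda\Gamma$.

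Put $g=\Gamma/(\mathcal SV)\in[0,2]$ and $E=E_0\cup\{w\ne0\}$. Then $|E|\le4V$, and $U=U-w$ on $E^c$. The three estimates and (2.6) give
$$\|U-w\|_2+\|u-w\|_2+(\ln2L)^{1/2}\|u-w\|_{L^2(E^c)}\le\delta_j\|U\|_2,\qquad\delta_j=\frac{CM_j+\Lambda g^{1/2}}R,$$
and $\delta_j$ is small. Apply Theorem 1.3(a) after the dilation that turns the volume $N=\max\{N_j,V/2\}$ into one. By (2.5),
$$(N/V)^{2/d}(1+C/R-g)\ge1-C\delta_j^\gamma.$$
Taking logarithms and using $\ln x\le x-1$, we obtain $N/V\ge1+g-C\delta_j^\gamma$.

If $g\le\Lambda^{-2}$, then $(\Lambda g^{1/2}/R)^\gamma\le R^{-\gamma}$. Otherwise this quantity is at most $(2\Lambda/R)^\gamma\Lambda^2g=o(1)g$. In both cases
$$N/V\ge1+g/2-C(M_j/R)^\gamma>1/2.$$
Hence $N=N_j$, and (2.9) follows. $\square$

### 2.4. Counting the vacant sets

If $z$ is occupied, the left side of (2.3) is at least $a$. Choosing $\tau=am_z/(2C_d)$ shows that
$$m_z\le K\beta_z\quad\text{for occupied }z,\qquad K=K(d,a)\ge1.\tag{2.10}$$
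Let $A=A_0$. Let $D$ consist of the occupied sites and the sites with $m_z\le M$, and define $n_z$ as in Lemma 2.1.

For $z\in A$ take the dyadic block that contains $z$ and has side in $(n_z/2,n_z]$. Let $\mathcal W$ be the family of these blocks, and $H=\#\mathcal W$. A block of $\mathcal W$ with side at least two misses $D$, so it is vacant and lies in $A$. Mark the blocks that consist of one occupied site. The union $Z$ of the unmarked blocks is then the set of vacant sites of $A$. By (2.10) and (2.1),
$$\#Z\ge N_0-C_dK^2M^{-2}\mathcal D(U).\tag{2.11}$$

If $y$ belongs to a block of $\mathcal W$ with side $l$, then $n_y\le3l$. Let each block give the weight $l^{-d}$ to each of its sites. Summing over dyadic $l$ shows that $H\le C_d\sum_{y\in A}n_y^{-d}$. Also, $\#\{z\in A:m_z\le M_j\}\le N_0-N_j$. Hence (2.4) gives
$$H\le C_d\sum_{j\ge1}2^{-8j/7}(N_0-N_j)+C_dK^2M^{-2}\mathcal D(U).\tag{2.12}$$

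**Lemma 2.4.** *At most $e^{c_1H}$ marked families of $H$ blocks can arise in this way. If $\nu_0(d)$ and $M$ are large enough, each of them satisfies*
$$\nu\,\#Z\ge\nu V+(c_1+1)H-CR^{d-\gamma}.\tag{2.13}$$

**Proof.** Join two dyadic blocks if their distance is at most one and their sides differ by a factor of at most two. This graph has degree at most $\Delta=\Delta(d)$, so it has at most $\Delta^{2n}$ connected sets of $n$ vertices through a given vertex. Since $|n_z-n_y|\le1$ for adjacent sites, each component of $A$ produces a connected subfamily of $\mathcal W$.

A component meets at least $\ln R$ parallel lattice hyperplanes. In each of them it has a site with $n_z=1$, namely an extreme one in a second coordinate direction. So its subfamily contains a singleton in $B$ and has size $n\ge\ln R$. That singleton can be chosen in at most $(3L+1)^d\le e^{5dn}$ ways. There are at most $2^H$ choices for the sizes of the subfamilies and $2^H$ choices of marks. This proves the first assertion.

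By (2.11) and (2.12), with $\theta_j=C_d\nu^{-1}2^{-8j/7}$,
$$\#Z-\frac{c_1+1}\nu H\ge\Big(1-\sum_{j\ge1}\theta_j\Big)N_0+\sum_{j\ge1}\theta_jN_j-C_dK^2M^{-2}\mathcal D(U).$$
Choose $\nu_0(d)$ so that $\sum\theta_j\le1$, and apply (2.9) to every term of this convex combination. The series $\sum\theta_j2^{\gamma j}$ converges because $\gamma\le1<8/7$. The right side is therefore at least
$$V+(c_d-C_dK^2M^{-2})\mathcal D(U)-CM^\gamma R^{d-\gamma}.$$
Finally choose $M$ so that the coefficient of $\mathcal D(U)$ is nonnegative. $\square$

### 2.5. Proof of Theorem 1.2

A given set $Z$ is vacant with probability $e^{-\nu\#Z}$. By Lemma 2.4 and (2.7), the probability that $U$ exists for a fixed cell is at most
$$e^{-\nu V}+\sum_{H\ge0}e^{-H}\exp\{-\nu V+CR^{d-\gamma}\}.$$
Multiplying by $(t+3L)^d$ and absorbing powers of $R$ in the exponent gives (1.2).

Now assume (U), and return to the original scale. Let $R'=R(1+C'R^{-\gamma})$. Take $v$ from Theorem 1.3(b) with $h=(\rho+1)/R'$, and dilate it by $R'$. If $C'$ is large, its Rayleigh quotient is at most $\mathcal SR^{-2}$. The set $Z$ of sites within distance $\rho$ of its support satisfies
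$$\#Z\le R'^d\le V+CV^{1-\gamma/d}.$$

The field splits into solenoidal pieces with disjoint supports, according to the components of $Z$. Keep a piece with the least Rayleigh quotient, and reduce $Z$ accordingly. The support and $Z$ now lie in a cube of side $3V$. The open cube of side $t$ contains at least $(t/(10V))^d$ disjoint integer translates of that cube. If one of the corresponding translates of $Z$ is vacant, then $\mathfrak S_t\le\mathcal SR^{-2}$. These events are independent, which gives (1.3). $\square$

## 3. Stability of the constant $\mathcal S$

### 3.1. Proof of Theorem 1.3: case $d=2$

Put $k=j_{1,1}$ and $\lambda=j_{0,1}^2/k^2$. We quote the planar calibration from [1] (Section 2.1, Proposition 2.3 and Theorem 2.6 with $n=2$), normalized so that the constant $K$ of that paper equals one.

**Lemma 3.1** ([1]). *There are Lipschitz functions $f>0$, $G$, $b$ of $s\in\mathbb R$, smooth for $s\ne0$, with the following properties. The functions $f,G$ are even and $b$ is odd, with $f(0)=1$ and $G(0)=b(0)=0$. The functions*
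$$f',\quad g=f-sf',\quad b',\quad b-sb',\quad G,\quad G',\quad sG'$$
*are bounded. For $s>0$ the following quadratic form is nonnegative:*
$$\begin{aligned}\mathcal M_s(x,y,q)={}&x^2+y^2-q^2+(2G-sG')xy+(2b-sb')xq+(b+G')yq\\&+b'q^2-(gx+f'q)^2+\lambda f^2q^2.\end{aligned}$$

By parity, $\mathcal M_{-s}(x,y,q)=\mathcal M_s(x,y,-q)$, so the form is nonnegative for $s<0$ too.

We first prove part (a) with $\pi k^2$ in place of $\mathcal S$. Dilate by a fixed factor and renormalize, so that $\|w\|_2=1$ and $\Omega=\{w\ne0\}$ has measure at most $\pi k^2$. The claim becomes
$$\|\nabla w\|_2^2\ge1-C\delta.\tag{3.1}$$
We may assume $\|\nabla w\|_2\le1$ and $\delta\le1$. Rotate the values of $u$ and $w$ through a right angle. Then $u=\nabla\psi$, where $\psi\in H^1$ vanishes outside a square of side $CL$. Put $e=u-w$.

*The pointwise inequality.* With $q=|w|$ and $s=\psi/q$, define
$$\varphi=qf(s),\qquad X=qb(s)w,\qquad Y=G(s)w.$$
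By Lemma 3.1, $qf(s)$, $qb(s)$ and $Y$ extend to Lipschitz functions of $(\psi,w)\in\mathbb R^3$ that vanish at the origin. So $\varphi,Y\in H^1$, $X\in W^{1,1}$ and $\|\nabla\varphi\|_2\le C$. The function
$$\mathcal N=\operatorname{div}X+\operatorname{div}w\operatorname{div}Y-\operatorname{tr}(\nabla w\nabla Y)$$
has integral zero. Almost everywhere outside $\Omega$ we have $\mathcal N=0$ and $|\nabla\varphi|\le C|e|$. We claim that almost everywhere on $\Omega$
$$|\nabla w|^2-q^2+\mathcal N-|\nabla\varphi|^2+\lambda\varphi^2\ge-C|e|\,(|\nabla w|+q+|e|).\tag{3.2}$$

At a point where $\psi\ne0$, choose axes with $w=(q,0)$ and write $w_{ij}=\partial_jw_i$. The chain rule gives
$$\begin{aligned}\nabla\varphi&=(gw_{11}+f'q,\ gw_{12})+f'e,\\ \operatorname{div}X&=(2b-sb')qw_{11}+bqw_{22}+b'q^2+b'qe_1,\\ \mathcal N-\operatorname{div}X&=(2G-sG')\det\nabla w+G'qw_{22}+G'(w_{22}e_1-w_{21}e_2).\end{aligned}$$
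The terms containing $e$ are covered by the right side of (3.2). The other terms on its left side add up to
$$\mathcal M_s(w_{11},w_{22},q)+\mathcal M_s(w_{12},-w_{21},0)\ge0.$$
No symmetry of $\nabla w$ is needed here. Almost everywhere on $\{\psi=0\}$ we have $|e|=q$, $\nabla\varphi=\nabla q$ and $\mathcal N=0$, so (3.2) holds there as well. Integration gives
$$\|\nabla w\|_2^2-1\ge\int_\Omega(|\nabla\varphi|^2-\lambda\varphi^2)-C\delta.\tag{3.3}$$

*The scalar inequality.* The function $\varphi$ need not vanish outside $\Omega$, and it can be large in the holes of $\Omega$. So the Faber–Krahn inequality does not apply directly. Put $\alpha(\tau)=|\{\varphi\ge\tau\}|$. The coarea formula and the isoperimetric inequality give $\varphi\le T|\nabla\varphi|$ a.e., where
$$T\eta(x)=\int_{\{0<\varphi(y)<\varphi(x)\}}\frac{\eta(y)\,dy}{\sqrt{4\pi\alpha(\varphi(y))}}.$$

Let $\eta\ge0$ be supported in a set $B$ of finite measure. By Ryff's theorem [8], there is a measure-preserving map $\varsigma:B\to(0,|B|)$ such that $\varphi|_B$ is a nonincreasing function of $\varsigma$. Then $\alpha(\varphi)\ge\varsigma$, and on $B$
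$$T\eta(x)\le\int_{\varsigma(x)}^{|B|}\frac{\tilde\eta(\tau)}{\sqrt{4\pi\tau}}\,d\tau,$$
where $\tilde\eta$ is the conditional mean of $\eta$ given $\varsigma$. With $\varsigma$ replaced by $\pi|x|^2$, the right side is a radial $H_0^1$ function on the disk of area $|B|$, and its gradient has modulus $\tilde\eta$. Therefore
$$\|T\eta\|_{L^2(B)}\le j_{0,1}^{-1}(|B|/\pi)^{1/2}\|\eta\|_2.\tag{3.4}$$

For $\eta$ with arbitrary support, the Cauchy inequality and $|\{\varphi>0\}|\le CL^2$ give $(T\eta)^2\le\|\eta\|_2^2\ln_+(CL^2/\alpha(\varphi))$. Using $\alpha(\varphi)\ge\varsigma$ with $B=\Omega$, we get
$$\|T\eta\|_{L^2(\Omega)}\le C(\ln L)^{1/2}\|\eta\|_2.\tag{3.5}$$

Split $|\nabla\varphi|$ into its parts on $\Omega$, on $E\setminus\Omega$ and on the rest of the plane. Apply to them, respectively, (3.4) with $B=\Omega$, (3.4) with $B=\Omega\cup E$, and (3.5). The result is
$$\lambda^{1/2}\|\varphi\|_{L^2(\Omega)}\le\|\nabla\varphi\|_{L^2(\Omega)}+C\delta.$$
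Together with (3.3), this proves (3.1).

*The value of $\mathcal S$.* Let $w$ be admissible in (1.1), with $\|w\|_2=1$. Since $w\in L^1\cap L^2$, the Sobolev inequality provides a stream function $\psi\in H^1(\mathbb R^2)$. Take $E=\{w\ne0\}$ and $u=\nabla^\perp(\chi(x/L)\psi)$, where $\chi$ is a smooth cutoff supported in $Q$ and equal to one near the origin. Then $u\to w$ in $L^2$ as $L\to\infty$, and $\|u-w\|_{L^2(E^c)}=O(1/L)$. So $\delta\to0$, and $\mathcal S\ge\pi k^2$.

Equality is attained by the dilations of the field
$$J_1(|x|)\,x^\perp/|x|,\qquad|x|<k.\tag{3.6}$$
This proves (a). Dilating (3.6) to the radius $\pi^{-1/2}-\sqrt2\,h$ proves (b). $\square$

### 3.2. Proof of Theorem 1.3: case $d\ge3$

Put $\omega(s)=\min\{s,s^{-1/(d+1)}\}$. The following approximation is constructed in Appendix B.

**Lemma 3.2.** *Let $u\in\mathbf H^1\cap L^1$ be solenoidal, and put $\mathcal L=\int\omega(|u|)+\mathcal D(u)$. There is a random compactly supported solenoidal field $v\in\mathbf H^1$ such that*
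$$\mathbf E|[v]_1|\le|\{|u|>1\}|+C\mathcal L,\qquad\mathbf E\|\nabla v\|_2^2\le\|\nabla\bar u\|_2^2+C\mathcal L,$$
$$\mathbf E\|v\|_2\ge\|u\|_2-C\|\nabla u\|_2-C\|u\|_1^{1/2}.$$

The error $\mathcal L$ comes mainly from amplitudes and wavelengths of order one. It can therefore be removed by averaging over the scale, in the manner of Widman's hole-filling argument. Define
$$\mathcal J(x,v)=\frac xd+\frac{\|\nabla v\|_2^2}{2\mathcal S}+\frac12-\frac1d-\|v\|_2.$$
If $v$ is solenoidal and $x\ge|\{v\ne0\}|$, the inequality of weighted means and (1.1) give
$$\mathcal J(x,v)\ge x^{1/d}\mathcal S^{-1/2}\|\nabla v\|_2-\|v\|_2\ge0.\tag{3.7}$$

**Lemma 3.3.** *There is $\gamma_0=\gamma_0(d)>0$ with the following property. Let $u$ be solenoidal, with $\|u\|_1,\|u\|_2\le2$ and $\|\nabla u\|_2^2\le2\mathcal S$, and let $0<h<1$. Then some compactly supported solenoidal $v$ satisfies*
$$\mathcal J(|[v]_h|,v)\le\mathcal J\Big(\int\min\{1,|u|/h\},\,u\Big)+Ch^{\gamma_0}.$$

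**Proof.** For $r\ge h$, apply Lemma 3.2 to $u(rx)/r$ and scale back. Since $\vartheta$ is smooth, its Fourier transform is $O(1/|\xi|)$. With $\Theta(s)=1\{s>1\}+C\omega(s)$, we obtain a random field $v_r$ such that
$$\mathbf E|[v_r]_h|\le\int\Theta\Big(\frac{|u|}r\Big)dx,\qquad\mathbf E\|\nabla v_r\|_2^2\le\int\Theta\Big(\frac1{r|\xi|}\Big)|\xi|^2|\hat u|^2\,d\xi,$$
$$\mathbf E\|v_r\|_2\ge\|u\|_2-C\min\{1,r^{1/2}\}.$$
Choose $r=2^jh$ with probability $\pi_j=(1-2^{-\gamma_0})2^{-\gamma_0j}$, $j\ge0$, where $\gamma_0\le1/(2d+2)$. We claim that for small $\gamma_0$
$$\sum_j\pi_j\,\Theta\big(s/(2^jh)\big)\le\min\{1,s/h\},\qquad s\ge0.\tag{3.8}$$
For $s\le h$ the sum is at most $C\gamma_0s/h$. For $2^{i-1}h<s\le2^ih$ with $i\ge1$, it is at most
$$1-2^{-\gamma_0i}+C\gamma_02^{-\gamma_0i}\sum_{l\in\mathbb Z}2^{\gamma_0l}\omega(2^l).$$
The last series is bounded uniformly in $\gamma_0$, which proves (3.8).

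Also $\sum\pi_j\min\{1,(2^jh)^{1/2}\}\le Ch^{\gamma_0}$. So the required inequality holds in expectation, and hence for some realization. $\square$

*Proof of part* (b). Take $u$ admissible in (1.1), with $\|u\|_2=1$ and $\|\nabla u\|_2^2\le\mathcal S+h$. Lemma 3.3, applied with $2h$, gives $v$ such that $\mathcal J(x,v)\le Ch^{\gamma_0}$ for $x=|[v]_{2h}|$.

Both inequalities in (3.7) are then equalities up to $Ch^{\gamma_0}$. The weight $\frac12-\frac1d$ is positive, so the first one forces $x\to1$ and $\|\nabla v\|_2^2\to\mathcal S$ as $h\to0$. The second one then gives $x^{2/d}\|\nabla v\|_2^2\le(\mathcal S+Ch^{\gamma_0})\|v\|_2^2$. Dilating by $x^{-1/d}\ge\frac12$ and normalizing proves (b) for every $\gamma\le\gamma_0$.

*Proof of part* (a). We may assume that $\|\nabla w\|_2^2\le\mathcal S$ and that $\delta=\|u-w\|_2$ is small and positive. We first replace $u$ by a solenoidal field that is close to $w$ in $L^1$.

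Put $T=\delta^{-1/(d+1)}$ and $e_z=|Q_z\cap\{w\ne0\}|+\int_{Q_z}|\nabla w|^2$. Call a cell *heavy* if $e_z>1/T$, and *light* otherwise. There are at most $CT$ heavy cells. In a light cell $w$ vanishes on at least half the volume, so the Hölder and Sobolev–Poincaré inequalities give
$$\|w\|_{L^1(Q_z)}\le Ce_z^{1/d}\|\nabla w\|_{L^1(Q_z)}\le Ce_z^{1+1/d}.$$
Thus the $L^1$ norm of $w$ over all light cells is at most $CT^{-1/d}$.

Let $\Psi(x)=(\Psi_1(x_1),\dots,\Psi_d(x_d))$, where $\Psi_i(0)=0$, $\Psi_i'=0$ on the projection of the heavy cells to the $i$th axis, and $\Psi_i'=1$ elsewhere. Then $|\Psi(x)-x|\le CT$. Fix a smooth $\chi\ge0$, supported in $\frac32Q$, whose integer translates sum to one. The functions $\eta_j=\chi(\Psi/T-j)$, $j\in\mathbb Z^d$, form a partition of unity with bounded overlap. Each is supported in a cube of side $CT$, satisfies $|\nabla\eta_j|\le C/T$, and is constant on every heavy cell.

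Sum over the at most $CT$ indices for which $\eta_j\ne0$ on some heavy cell:
$$\tilde u=\sum_j\big(\eta_ju-\mathcal B(u\cdot\nabla\eta_j)\big).$$
This field is solenoidal. By (1.4), $\|\mathcal B(u\cdot\nabla\eta_j)\|_1\le CT\|u\cdot\nabla\eta_j\|_1$, and only light cells contribute to the last norm. The supports involved have total measure at most $CT^{d+1}$. Hence
$$\|\tilde u-w\|_1\le CT^{(d+1)/2}\delta+CT^{-1/d}\le C\delta_1,\qquad\delta_1=\delta^{1/(d(d+1))}.$$

Let $u'$ be the mollification of $\tilde u$ at the scale $\tau=\delta_1^{2/(d+4)}$. By Young's inequality, the mollification of $\tilde u-w$ has $H^1$ norm at most $C\tau^{-1-d/2}\delta_1=C\tau$. Since $\|\nabla w\|_1\le\|\nabla w\|_2\le C$,
$$\|u'-w\|_1+\|u'-w\|_2\le C\tau,\qquad\|\nabla u'\|_2\le\|\nabla w\|_2+C\tau.$$
For $h=\tau^{1/2}$ it follows that $\int\min\{1,|u'|/h\}\le1+Ch$. Lemma 3.3 and (3.7) now give
$$0\le\frac{\|\nabla w\|_2^2-\mathcal S}{2\mathcal S}+Ch^{\gamma_0}.$$
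This is (a), with $\gamma=\gamma_0/(d(d+1)(d+4))$. $\square$

### 3.3. Proof of Theorem 1.1

Apply (1.2) and (1.3), respectively, with
$$V=(d/\nu)\ln t\pm C'(\ln t)^{1-\gamma/d}.$$
For large $C'$ the probabilities are summable along $t=2^n$. The PE is nonincreasing in $t$, and $\sigma_{2t}/\sigma_t=1+O(1/\ln t)$. So (a) and (b) follow from the Borel–Cantelli lemma. The planar value of $\mathcal S$ was found in Section 3.1. It remains to give the examples in (c).

*Small grains.* Let $S$ consist of closed disks of small radius $\epsilon$ centered at the occupied sites. Let $u_0=\nabla^\perp\psi_0$ be the field (3.6), dilated to the radius $R$ and multiplied by $R$. Then $|\nabla u_0|\le C$, $\|u_0\|_2^2=cR^4$, and the Rayleigh quotient is $k^2R^{-2}$. Suppose that all sites with $|z|\le R-2$ are vacant. There are at most $\pi(R-1)^2$ of them.

Take a cutoff $\eta$ equal to one for $|x|\le2\epsilon$ and to zero for $|x|\ge\sqrt\epsilon$, with $|\nabla^i\eta|\le C|x|^{-i}/|\ln\epsilon|$ for $i=1,2$. For each of the $O(R)$ sites with $R-2<|z|<R+1$, subtract from $u_0$ the field
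$$\nabla^\perp\big(\eta(x-z)(\psi_0(x)-\psi_0(z))\big).$$
Since $|u_0|\le C$ near $z$, its $H^1$ norm is at most $C|\ln\epsilon|^{-1/2}$, with an absolute constant. The resulting field is solenoidal and vanishes near $S$. For a fixed small $\epsilon$, its Rayleigh quotient is at most $k^2R^{-2}(1+1/R)$.

Choose $R$ by $\nu\pi(R-1)^2=2\ln t-3\ln\ln t$. Among $c(t/R)^2$ disjoint translates, the required vacancy occurs except with probability $\exp\{-c\ln^2t\}$. Since $k^2R^{-2}=\sigma_t(1-2/R+o(1/R))$, almost surely $\mathfrak S_t\le\sigma_t-c(\ln t)^{-3/2}$ for large $t$.

*Large grains.* Let $S$ consist of closed squares of side $\rho_1\ge1$ centered at the occupied sites. Condition (L) holds with $a=\rho=1$, so the factor $r$ and all constants of Sections 2.2–2.4 are independent of $\rho_1$.

In the contracted scale, $m_z>0$ implies $Q_z^*\not\subset S$. Hence every site within distance $l=\lfloor\rho_1/(2r)\rfloor-6$ of $Z$ is vacant. By (2.13), $\#Z\ge V/4$. The Brunn–Minkowski inequality then shows that there are at least $\#Z+2lV^{1/2}$ such sites. The sum in Section 2.5 thus gains the factor $\exp\{-2\nu lV^{1/2}\}$, while the middle term of (2.7) is in fact at most $e^{-3\nu V/2}$.

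For large $\rho_1$, the right side of (1.2) can therefore be replaced by $t^2\exp\{-\nu V-V^{1/2}\}$. It follows that almost surely $\mathfrak S_t\ge\sigma_t+c(\ln t)^{-3/2}$ for large $t$. $\square$

**Proof of Corollary 1.4.** Repeat Section 2 for scalar functions with $\gamma=1$, omitting the field $u$. In Lemma 2.3 use the Faber–Krahn inequality in place of Theorem 1.3(a). In Section 2.5 use the first eigenfunction of a ball in place of Theorem 1.3(b). Then apply the Borel–Cantelli lemma as above. $\square$

## Appendix A. Proof of Lemma 2.1

The real multiplier $\mu(\xi)=\int\vartheta(x)e^{-ix\cdot\xi}dx$ decreases rapidly and satisfies
$$|1-\mu|\le C\min\{1,|\xi|^2\},\qquad1-\mu^2\ge c\min\{1,|\xi|^2\}.$$
This gives the second inequality in (2.1), and also $\|f-\bar f\|_2^2+\|\nabla^2\bar f\|_2^2\le C\mathcal D(f)$. The first inequality follows, because $\beta_z\le\|f-\bar f\|_{L^2(Q_z^*)}+C\|\nabla^2\bar f\|_{L^2(Q_z^*)}$. Estimate (2.2) is immediate from the definition of $\bar f$.

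If $\beta_z\ge m_z/2$, the bracket in (2.3) is at least $1/4$ and there is nothing to prove. Otherwise some component of $a_z$ has norm at least $cm_z$. That component either has gradient at least $c'm_z$, or has modulus at least $c'm_z$ throughout $Q_z^*$. In both cases $|Q_z^*\cap\{|a_z|\le2\tau\}|\le C\tau/m_z$. Chebyshev's inequality for $f-a_z$ completes the proof of (2.3).

For (2.4), put $\kappa=7/4$ if $\alpha=d$, and $\kappa=d+1$ if $\alpha=1$. Then $\alpha/\kappa\ge s$ and $\alpha+2\kappa-3>d$.

For adjacent sites, $\|a_y-a_{y'}\|_{L^2(Q_y)}\le\beta_y+\beta_{y'}$. If $|y-z|_*\le n_z$, the norm of an affine map in $L^2(Q_z^*)$ is at most $Cn_z$ times its norm in $L^2(Q_y)$. Summing along a shortest path from $z$ to $D$ and using the Cauchy inequality, we get
$$m_z\le Cn_z\big(M+Kn_z^{1/2}B_z\big),\qquad B_z^2=\sum_{|y-z|_*\le n_z}\beta_y^2.$$
If $KB_z\le Mn_z^{\kappa-3/2}$, then $m_z\le CMn_z^\kappa$, and so $n_z^{-\alpha}\le C(M/m_z)^s$. Otherwise
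$$n_z^{-\alpha}\le\frac{K^2}{M^2}\,n_z^{3-2\kappa-\alpha}B_z^2\le\frac{K^2}{M^2}\sum_y\max\{1,|y-z|_*\}^{3-2\kappa-\alpha}\beta_y^2.$$
The kernel is summable in $z$, so (2.4) follows from (2.1). $\square$

## Appendix B. Block approximation of solenoidal fields

We prove Lemma 3.2. The construction resembles the Federer–Fleming deformation onto a grid, combined with randomized rounding of network flows. Take $f=u$ in Lemma 2.1, with $M=K=1$, $A=\{z:m_z>1\}$ and $D=\mathbb Z^d\setminus A$. The set $A$ is finite.

*Estimates for the cells*

Put $\mathcal L_z=\int_{Q_z^*}\omega(|u|)+\beta_z^2$, so that $\sum\mathcal L_z\le C\mathcal L$.

For $y\notin A$ put $\mu_y=\|u\|_{L^1(Q_y^*)}\le C$. On $Q_y^*$ the map $a_y$ is bounded by a constant, so $|u|\le C\omega(|u|)+C|u-a_y|^2$ there. Hence
$$\sum_{y\notin A}\mu_y\le C\mathcal L.\tag{B.1}$$

For $z\in A$ we have $m_z^{-1/(d+1)}\le C\mathcal L_z$. This is trivial unless $\beta_z$ is small. In that case (2.3) and Chebyshev's inequality show that $cm_z<|u|\le m_z$ on a subset of $Q_z^*$ of measure at least one, which suffices.

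Next, (2.3) with $\tau=1$ gives $|Q_z\cap\{|u|\le1\}|\le C\mathcal L_z$ for $z\in A$. Together with (2.4), these bounds yield
$$\#A\le|\{|u|>1\}|+C\mathcal L,\qquad\sum_{z\in A}n_z^{-1}\le C\mathcal L.\tag{B.2}$$
Partition $A$ into its maximal dyadic blocks $P$, with sides $l_P$. By maximality, $n_z\le2l_P$ on $P$. Therefore
$$\sum_Pl_P^{d-1}\le2\sum_{z\in A}n_z^{-1}\le C\mathcal L.\tag{B.3}$$

*Rounding of fluxes*

Let $\chi_z=\chi(\cdot-z)$, with $\chi$ as in Section 3.2. For adjacent $z,y$ put
$$f_{zy}=\bar u\cdot(\chi_y\nabla\chi_z-\chi_z\nabla\chi_y),\qquad\Phi_{zy}=\int f_{zy}.$$
We have $\sum_yf_{zy}=\bar u\cdot\nabla\chi_z$, and $\bar u$ is solenoidal. So $\Phi$ is a *circulation*: it is antisymmetric, and $\sum_y\Phi_{zy}=0$. By (2.2), $|f_{zy}|+|\Phi_{zy}|\le C\mu_y$ for $y\notin A$.

There is a random circulation $I$ with
$$I_{zy}\in\{\lfloor\Phi_{zy}\rfloor,\lceil\Phi_{zy}\rceil\},\qquad\mathbf EI_{zy}=\Phi_{zy}.$$
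On a finite graph this is the classical integrality of the polytope of circulations with integer bounds [9]. Indeed, a circulation with a non-integer entry has a cycle of such entries, and so is not an extreme point. For $\mathbb Z^d$, contract the exterior of a large box to one vertex, and take a subsequential limit in distribution as the box grows.

The error $X=I-\Phi$ is a circulation of mean zero, and
$$|X_{zy}|\le1,\qquad\mathbf EX_{zy}^2\le|\Phi_{zy}|,\qquad\mathbf P\{I_{zy}\ne0\}\le|\Phi_{zy}|.\tag{B.4}$$
Let $A'$ be the set of sites $y\notin A$ with $I_{zy}\ne0$ for some $z$. By (B.1), $\mathbf E\#A'\le C\mathcal L$. In particular, $A'$ is almost surely finite.

*Construction of the field*

Put $\vartheta_z=\vartheta(\cdot-z)$ and
$$e_{zy}(x)=(y-z)\int_0^1\vartheta(x-z-\theta(y-z))\,d\theta.$$
Then $e_{zy}=-e_{yz}$ and $\operatorname{div}e_{zy}=\vartheta_z-\vartheta_y$. For adjacent $z\in A$ and $y\notin A$, let $b_{zy}=\mathcal B(\Phi_{zy}\vartheta_z-f_{zy})$ on the cube $z+3Q$. Its $H^1$ norm is at most $C\mu_y$. Define
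$$v_1=\sum_{z\in A}\chi_z\bar u+\sum_{z\in A,\,y\notin A}b_{zy}-\sum_{\{z,y\}\not\subset A}I_{zy}e_{zy}-{\sum_{\{z,y\}\subset A}}'X_{zy}e_{zy}.$$
The last two sums run over unordered adjacent pairs, and the prime restricts the sum to pairs in different blocks $P$.

The first two sums together have divergence $\sum_{z\in A}\vartheta_z\sum_{y\notin A}\Phi_{zy}$. Since $I$ and $X$ are circulations, the first three have divergence $\sum_{z\in A}\vartheta_z\sum_{y\in A}X_{zy}$. Consequently $\operatorname{div}v_1=\sum_Pg_P$, where
$$g_P=\sum_{z\in P}\vartheta_z\sum_{y\in P}X_{zy}=-\sum_{z\in P}\vartheta_z\sum_{y\notin P}X_{zy}.$$
The first expression shows that $\int g_P=0$. The second shows that $\|g_P\|_2^2\le Cl_P^{d-1}$. Using $\mathcal B$ on the cube $\bigcup_{z\in P}Q_z$, put
$$v=v_1-\sum_P\mathcal Bg_P.$$

This field is solenoidal, and it is supported within distance $3/2$ of $A\cup A'$. Hence
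$$|[v]_1|\le\#A+C\#\{z\in A:n_z=1\}+C\#A'.$$
With (B.2), this gives the first estimate of the lemma.

The primed sum and the fields $\mathcal Bg_P$ are linear in $X$, so they have mean zero. Thus $\mathbf Ev-\bar u$ is a sum over $y\notin A$ of fields supported in $y+5\overline Q$, with $H^1$ norms at most $C\mu_y$. On these cubes $|\nabla\bar u|\le C$ by (2.2). Therefore
$$\|\nabla\mathbf Ev\|_2^2\le\|\nabla\bar u\|_2^2+C\sum_{y\notin A}\mu_y,\qquad\|\mathbf Ev-\bar u\|_2^2\le C\sum_{y\notin A}\mu_y\le C\|u\|_1.$$
By bounded overlap of the supports, (1.4) and (B.4),
$$\mathbf E\|\nabla(v-\mathbf Ev)\|_2^2\le C\sum_{y\notin A}\mu_y+C\sum_Pl_P^{d-1}.$$
The second estimate of the lemma now follows from (B.1) and (B.3). The third follows from $\mathbf E\|v\|_2\ge\|\mathbf Ev\|_2$ and $\|u-\bar u\|_2\le C\|\nabla u\|_2$. $\square$
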